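\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\hat d}

\title{A short proof of strong bolicity for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Lajoinie-Dodel proved that a group which is \emph{hyperbolic relative to $CAT(0)$ subgroups} carries an invariant, weakly geodesic, \emph{strongly bolic metric} quasi-isometric to the word metric. We give a short proof. The metric is a finite sum of truncated pseudo-metrics, all built from the \emph{visual metrics} of the cusped space, and the only consequence of relative hyperbolicity that we use is Gromov's four-point inequality in that space.
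\end{minipage}
\end{center}

\section{Introduction}

The Baum--Connes conjecture \cite{BCH} for a discrete group $G$ predicts that the $K$-theory of its reduced $C^*$-algebra is the equivariant $K$-homology of its classifying space for proper actions. Lafforgue found a geometric criterion for it, which applies to some infinite groups with Property $(T)$.

\begin{theo}[\cite{Laf}]\label{theo:Lafforgue}
A finitely generated group satisfies the Baum--Connes conjecture as soon as it has the rapid decay property $(RD)$ and admits a proper isometric action on a metric space that is uniformly locally finite, weakly geodesic and strongly bolic.
\end{theo}

Strong bolicity, a refinement of a notion of Kasparov and Skandalis \cite{KS}, asks the distance to be smooth and convex at large scale. Mineyev and Yu \cite{MY} constructed such a metric on every hyperbolic group, and the Green metric of a random walk provides another one \cite{HM,NS}. For relatively hyperbolic groups, Lajoinie-Dodel obtained the following result, of which this article gives a new proof.

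\begin{theo}[{\cite[Theorem 1.2]{LD}}]\label{theo:main}
If $G$ is hyperbolic relative to finitely many $CAT(0)$ subgroups, there is a metric $\dhat$ on $G$ such that:
\begin{itemize}
\item $\dhat$ is invariant under left multiplication,
\item $\dhat$ is quasi-isometric to the word metric, and uniformly locally finite,
\item $(G,\dhat)$ is weakly geodesic and strongly bolic.
\end{itemize}
\end{theo}

\begin{corollary}[\cite{LD}]\label{cor:BC}
If in addition the parabolic subgroups have $(RD)$, then the Baum--Connes conjecture holds for $G$ and for its subgroups.
\end{corollary}

Nishikawa and Petrosyan \cite{NP} have proved the conjecture with coefficients for a large class of relatively hyperbolic groups. They use Dehn fillings rather than bolic metrics.

We keep the general plan of \cite{LD}. A pseudo-metric $\rho_S$ is attached to each element and to each parabolic coset of $G$, a function of these pseudo-metrics is summed, and the sum is shown to be almost additive along geodesics. As in \cite{MY}, adding a constant then yields a metric. Our sum is
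\[
D(x,y)=\sum_S\big[\rho_S(x,y)-1\big]_+ ,\qquad\text{where } [t]_+=\max(t,0).
\]
Three changes make the proof short.
\begin{itemize}
\item In \cite{LD}, small values of $\rho_S$ are raised to a high power, and the resulting infinite series is compared with the growth of $G$. We discard them, as one does in distance formulas \cite{Sis}. The sum becomes finite, with a bounded number of terms at each distance from $x$. Nothing is lost, since smoothness only requires the cut-off function to be Lipschitz.
\item We work in the cusped space of Groves and Manning \cite{GM} instead of the coned-off graph. Angles, cones, normal forms of triangles and the distance formula are all replaced by one lemma on Gromov products (Lemma \ref{lem:cusp}).
\item The proof in \cite{LD} relies on the \emph{masks} of Chatterji and Dahmani \cite{CD}. These are random projections to parabolic cosets, obtained by iterating a flow in the manner of Alvarez and Lafforgue \cite{AL}. We obtain measures that serve the same purpose from a one-line formula. We compare them by the transport distance, which \cite{LD} uses to control their barycenters, and so we need no barycenters.
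\end{itemize}
No result of \cite{LD} or \cite{CD} is used, and hyperbolic groups need no separate treatment: they are the case without parabolic subgroups.

\medskip
\textbf{Structure of the article.} Section \ref{sec:bolic} recalls the definition of strong bolicity. Section \ref{sec:hyp} contains the hyperbolic geometry that we need. In Section \ref{sec:main} we construct the metric and prove Theorem \ref{theo:main}.

\section{Strong bolicity}\label{sec:bolic}

We use the same definitions as \cite{LD}. A metric space $(Z,d)$ is \emph{uniformly locally finite} if the cardinality of a ball is bounded in terms of its radius. It is \emph{weakly geodesic} if there is $\eta\geq0$ such that, for all $x,y\in Z$ and $u\in[0,d(x,y)]$, some $m\in Z$ satisfies $d(x,m)\leq u+\eta$ and $d(m,y)\leq d(x,y)-u+\eta$.

\begin{definition}\label{def:bolic}
The space $(Z,d)$ is \emph{strongly bolic} if it satisfies the two conditions below.
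\begin{itemize}
\item \emph{Strong-$B1$.} For all $r,\tau>0$ there is $R$ such that
\[
|d(x_1,y_1)+d(x_2,y_2)-d(x_1,y_2)-d(x_2,y_1)|\leq\tau
\]
whenever $d(x_1,x_2),d(y_1,y_2)\leq r$ and the four distances $d(x_i,y_j)$ are at least $R$.
\item \emph{Weak-$B2'$.} There are $\eta>0$ and a map $(x,y)\mapsto m=m(x,y)$ such that:
\begin{itemize}
\item $d(x,m)$ and $d(y,m)$ differ from $d(x,y)/2$ by at most $\eta$;
\item $d(z,m)\leq\max(d(x,z),d(y,z))+2\eta$ for all $z$;
\item for every $\kappa\geq 0$ and every $N$ large enough in terms of $\kappa$, the inequalities $d(x,z)\leq N$, $d(y,z)\leq N$ and $d(x,y)>N$ imply $d(z,m)\leq N-\kappa$.
\end{itemize}
\end{itemize}
\end{definition}

\section{Hyperbolicity and the cusped space}\label{sec:hyp}

\subsection{Gromov products and visual metrics}

In a metric space $(X,d)$, the Gromov product $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$ is $1$-Lipschitz in each variable and lies in $[0,d(p,y)]$. Expanding the products and using the triangle inequality gives
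\begin{align}
(x|y)_p+(p|y)_x&=d(x,p),\label{eq:sum}\\
(x|y)_p&\leq (x|a)_p+(x|y)_a.\label{eq:move}
\end{align}
The space is \emph{$\delta$-hyperbolic} if for all $p,x,y,z\in X$
\begin{equation}\label{eq:hyp}
(x|y)_p\geq\min\big((x|z)_p,(z|y)_p\big)-\delta .
\end{equation}
Assume this, fix $\eps>0$ with $e^{2\eps\delta}\leq2$, and define for $a\in X$
\[
\rho_a(x,y)=4\inf\Big\{\sum_{i<n}e^{-\eps(x_i|x_{i+1})_a}\ :\ n\geq0,\ x_0=x,\ x_n=y\Big\}.
\]
This is a pseudo-metric, and the family $(\rho_a)$ is equivariant under isometries. The next lemma is the classical construction of visual metrics \cite[Chapter 7]{GH}, carried out inside the space as in \cite{CDHL}. The argument goes back to Frink \cite{Fri}.

\begin{lem}\label{lem:visual}
For $x\neq y$, we have $2e^{-\eps(x|y)_a}\leq\rho_a(x,y)\leq4e^{-\eps(x|y)_a}$.
\end{lem}

\begin{proof}
The upper bound is clear. Put $q(x,y)=e^{-\eps(x|y)_a}$. We show by induction on $n\geq1$ that $q(x_0,x_n)\leq2s$, where $s=\sum_{i<n}q(x_i,x_{i+1})$. Take the largest $j<n$ such that the terms with $i<j$ have sum at most $s/2$. Then the terms with $i>j$ also have sum at most $s/2$. By induction $q(x_0,x_j)\leq s$ if $j>0$, and $q(x_{j+1},x_n)\leq s$ if $j+1<n$. Also $q(x_j,x_{j+1})\leq s$. At most two applications of \eqref{eq:hyp} give $q(x_0,x_n)\leq e^{2\eps\delta}s\leq2s$.
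\end{proof}

\subsection{Relatively hyperbolic groups}

Let $G$ be a finitely generated group with finitely generated subgroups $P_1,\dots,P_k$, where $k\geq0$. Fix a finite symmetric generating set $\Sigma$ of $G$ such that $\Sigma\cap P_i$ generates $P_i$ for each $i$. By a \emph{coset} we mean a left coset $A=gP_i$ together with its index $i$.

The \emph{cusped space} is obtained from the Cayley graph of $(G,\Sigma)$ by attaching a horoball to each coset $A=gP_i$. This horoball has a new vertex $a[n]$ for each $a\in A$ and $n\geq1$, and we put $a[0]=a$. (The coset is implicit in this notation: it is the one in which $a$ was chosen.) An edge joins $a[n-1]$ to $a[n]$, and an edge joins $a[n]$ to $b[n]$ when $a^{-1}b\neq1$ has length at most $2^n$ in the generators $\Sigma\cap P_i$. We obtain a connected, locally finite graph on which $G$ acts. Let $X\supset G$ be its vertex set and $d$ its graph metric.

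\begin{theo}[{\cite[Theorem 3.25]{GM}}]\label{theo:GM}
The group $G$ is hyperbolic relative to $P_1,\dots,P_k$, that is, its coned-off Cayley graph is hyperbolic and fine, if and only if the cusped space is hyperbolic.
\end{theo}

From now on we assume that $(X,d)$ is $\delta$-hyperbolic.

\subsection{Projections to cosets}

For $x\in G$ and a coset $A$, choose a point $\pi_Ax\in A$ closest to $x$. These choices need not be equivariant, as they only appear in proofs. A path can enter or leave the horoball of $A$ only through $A$. Hence, for $x\in G$, $a\in A$ and all large $n$,
\begin{equation}\label{eq:deep}
d(x,A)+n\leq d(x,a[n])\leq d(x,A)+n+1,
\end{equation}
the upper bound coming from the path that climbs above $\pi_Ax$ and then uses at most one horizontal edge. If $a=\pi_Ax$, then the lower bound is attained and $(x|a[n])_a=0$. For the same reason, if $B\neq A$ is another coset and $b\in B$, then
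\begin{equation}\label{eq:two}
d(a[n],b[n])\geq 2n+d(A,B).
\end{equation}

\begin{lem}\label{lem:cusp}
There is a constant $C$, depending only on $\delta$, such that the following holds for every coset $A$, every $a\in A$ and all $x,y,g\in G$.
\begin{enumerate}[label=(\alph*)]
\item $(x|a)_{\pi_Ax}\leq2\delta+1$.
\item If $g\in A$ or $x\in A$, then $d(g,\pi_Ax)\leq2(x|a[n])_g+C$ for all large $n$.
\item If $g\in A$ or $x,y\in A$, then $\min\big(d(g,\pi_Ax),d(g,\pi_Ay)\big)\leq2(x|y)_g+C$.
\item For every coset $B\neq A$, the set $\pi_B(A)$ has diameter at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $n$ is large.

(a) Let $p=\pi_Ax$. We have $(x|p[n])_p=0$, and $2(a|p[n])_p\geq d(p,a)-1$ by \eqref{eq:deep}. So \eqref{eq:hyp} gives $(x|a)_p\leq\delta$ or $d(p,a)\leq2\delta+1$. Either one suffices.

(b) By \eqref{eq:deep}, $2(x|a[n])_g\geq d(g,x)-d(x,A)-1$. If $x\in A$, we are done. If $g\in A$, then (a) gives $d(g,x)-d(x,A)\geq d(g,\pi_Ax)-4\delta-2$.

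(c) Combine (b) with $(x|y)_g\geq\min\big((x|a[n])_g,(y|a[n])_g\big)-\delta$.

(d) Fix $p\in B$ with $d(p,A)=d(A,B)$. By \eqref{eq:deep} and \eqref{eq:two}, $(a[n]\,|\,p[n])_p\leq\frac12$. So one of $(a|a[n])_p$ and $(a|p[n])_p$ is at most $\delta+\frac12$. By (b), applied to $A$ in the first case and to $B$ in the second, $d(p,a)$ or $d(p,\pi_Ba)$ is bounded in terms of $\delta$. Since $d(p,\pi_Ba)\leq2d(p,a)$, the point $\pi_Ba$ is in both cases at bounded distance from $p$.
\end{proof}

\section{Strong bolicity for relatively hyperbolic groups}\label{sec:main}

\subsection{Assumptions on parabolics and notation}

We first isolate what is needed from the $CAT(0)$ hypothesis.

\begin{definition}\label{def:tame}
A finitely generated group $P$ is \emph{tame} if it has a left-invariant pseudo-metric $d_P$ which has finite balls, satisfies strong-$B1$, and has the following property. There are constants $\eta\geq0$ and $\theta\in(0,1)$ and, for all $a,b\in P$, a map $\sigma_{ab}:[0,\ell]\to P$, where $\ell=d_P(a,b)$, such that for all $t\in[0,\ell]$ and $c\in P$, with $m=\sigma_{ab}(t)$ and $M=\max(d_P(c,a),d_P(c,b))$:
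\begin{enumerate}[label=(T\arabic*)]
\item $d_P(a,m)\leq t+\eta$ and $d_P(m,b)\leq\ell-t+\eta$,
\item $d_P(c,m)\leq M+\eta$,
\item $d_P(c,m)\leq(1-\theta)M+\eta$ if $\min(t,\ell-t)\geq M/10$.
\end{enumerate}
\end{definition}

Conditions (T2) and (T3) are versions of the peaklessness and strong convexity required of admissible groups in \cite{LD}.

\begin{proposition}\label{prop:CAT0}
$CAT(0)$ groups are tame.
\end{proposition}

\begin{proof}
Let $P$ act properly and cocompactly by isometries on a $CAT(0)$ space $Y$. Fix $o\in Y$ and set $d_P(a,b)=d_Y(ao,bo)$. Then $P$ is finitely generated and $d_P$ has finite balls \cite[Chapter I.8]{BH}. For a geodesic $\gamma:[0,\ell]\to Y$ and $w\in Y$, comparison with the Euclidean plane gives
\begin{equation}\label{eq:CN}
d_Y(w,\gamma(t))^2\leq\Big(1-\frac t\ell\Big)d_Y(w,\gamma(0))^2+\frac t\ell\, d_Y(w,\gamma(\ell))^2-t(\ell-t).
\end{equation}
Let $\gamma$ join $ao$ to $bo$. By cocompactness there is a constant $\eta$ such that we can choose $\sigma_{ab}(t)$ with $d_Y(\sigma_{ab}(t)o,\gamma(t))\leq\eta$. Then (T1) holds. Since $d_Y(co,\gamma(t))^2\leq M^2-t(\ell-t)$, so do (T2) and (T3), with $\theta=1/200$.

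For strong-$B1$, take points of $Y$ with $d_Y(x_1,x_2),d_Y(y_1,y_2)\leq r$. Put $d_{ij}=d_Y(x_i,y_j)$ and let $m$ be the midpoint of $[x_1,y_1]$. By \eqref{eq:CN},
\[
d_{22}^2\leq2d_Y(x_2,m)^2+2d_Y(y_2,m)^2\leq d_{12}^2+d_{21}^2-d_{11}^2+2r^2 .
\]
Exchanging $y_1$ and $y_2$, we find $|d_{11}^2+d_{22}^2-d_{12}^2-d_{21}^2|\leq2r^2$. Now substitute $d_{ij}=d_{11}+e_{ij}$, where $|e_{12}|,|e_{21}|\leq r$ and $|e_{22}|\leq2r$. This gives $|d_{11}+d_{22}-d_{12}-d_{21}|\leq3r^2/d_{11}$.
\end{proof}

The rest of the article proves the following statement.

\begin{theo}\label{theo:tame}
The conclusions of Theorem \ref{theo:main} hold for every group $G$ which is hyperbolic relative to tame subgroups $P_1,\dots,P_k$.
\end{theo}

We take the same $\eta$ and $\theta$ for all the $P_i$. A coset $A=gP_i$ inherits by translation a pseudo-metric $d_A$, which does not depend on $g$, and maps $\sigma_{ab}$ satisfying (T1)--(T3). The distances $d$ and $d_{P_i}$ are both invariant and have finite balls. Therefore, for points of a coset $A$, a bound on one of $d$ and $d_A$ gives a bound on the other, independently of $A$. We use this fact without further mention.

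A \emph{piece} is either a coset or a singleton $\{a\}\subset G$, so that each element of $G$ lies in $k+1$ pieces. For $S=\{a\}$ we put $d_S=0$, $\pi_Sx=a$ and $\sigma_{aa}(0)=a$. Conditions (T1)--(T3) and Lemma \ref{lem:cusp}(a) then hold for all pieces.

The letter $C$ denotes a constant which depends only on the data fixed so far, and which may change from line to line. We write $u\lesssim v$ for $u\leq v+C$, and $u\approx v$ for $|u-v|\leq C$.

\subsection{The masks}

Let $A$ be a coset and $x\in G$. For $a\in A$ we set
\[
f_x(a)=\limsup_{n\to\infty}\big[\rho_a(x,a[n])-1\big]_+ .
\]
This number measures how close $a$ is to a ray from $x$ into the cusp of $A$. The \emph{mask} of $x$ on $A$ is the probability measure $\mu_x^A=f_x/\|f_x\|_1$.

\begin{lem}\label{lem:mask}
The mask $\mu_x^A$ is well defined and is supported within distance $C$ of $\pi_Ax$. For all $x,y\in G$,
\[
\|\mu_x^A-\mu_y^A\|_1\leq Ce^{-\eps(x|y)_{\pi_Ax}} .
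\]
\end{lem}

\begin{proof}
Let $p=\pi_Ax$. Since $(x|p[n])_p=0$, Lemma \ref{lem:visual} gives $f_x(p)\geq1$. If $f_x(a)>0$, the same lemma gives $(x|a[n])_a\leq C$ for infinitely many $n$, so $d(a,p)\leq C$ by Lemma \ref{lem:cusp}(b). Thus $f_x$ has at most $C$ points in its support, and $1\leq\|f_x\|_1<\infty$.

For every $a\in A$, the triangle inequality for $\rho_a$, followed by \eqref{eq:move} and Lemma \ref{lem:cusp}(a), gives
\[
|f_x(a)-f_y(a)|\leq\rho_a(x,y)\leq4e^{-\eps(x|y)_a}\leq Ce^{-\eps(x|y)_p}.
\]
Sum over the two supports, and use $\|\mu_x^A-\mu_y^A\|_1\leq2\|f_x-f_y\|_1/\|f_x\|_1$.
\end{proof}

\subsection{The pseudo-metric associated to a piece}

For a singleton $S=\{a\}$, let $\rho_S$ be the restriction of $\rho_a$ to $G$. For a coset $A$, let $\rho_A$ be the transport distance between masks:
\[
\rho_A(x,y)=\min_\Pi\sum_{a,b\in A}\Pi(a,b)\,d_A(a,b),
\]
where $\Pi$ ranges over the \emph{couplings} of $\mu_x^A$ and $\mu_y^A$, that is, the probability measures on $A\times A$ with these marginals. Composing couplings proves the triangle inequality. So each $\rho_S$ is a pseudo-metric on $G$, and $\rho_{gS}(gx,gy)=\rho_S(x,y)$ for all $g\in G$.

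\begin{proposition}\label{prop:rho}
There is a constant $C_0$ such that the following holds for all $x,y\in G$.
\begin{enumerate}[label=(\roman*)]
\item For every piece $S$, $\rho_S(x,y)\approx d_S(\pi_Sx,\pi_Sy)$.
\item If $(x|y)_{\pi_Sx}\geq C_0$, then $\rho_S(x,y)\leq Ce^{-\eps(x|y)_{\pi_Sx}}\leq\frac12$.
\item For every integer $j$, at most $C$ pieces satisfy $d(x,S)=j$ and $\rho_S(x,y)>\frac12$. There are none if $j>d(x,y)+C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a singleton, (i) and (ii) follow from Lemma \ref{lem:visual}. For a coset $A$, (i) follows from the location of the supports in Lemma \ref{lem:mask}. If $(x|y)_{\pi_Ax}$ is large enough, that lemma gives $\|\mu^A_x-\mu^A_y\|_1<2$. The two supports then meet, so their union has diameter at most $C$. A coupling which leaves the common mass in place shows that $\rho_A(x,y)\leq C\|\mu^A_x-\mu^A_y\|_1$, and (ii) follows.

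Let $S$ be as in (iii) and $p=\pi_Sx$. By (ii) and \eqref{eq:sum}, $(p|y)_x>j-C_0$. In particular $j<d(x,y)+C_0$. If $p'$ is the projection of $x$ to another such piece, \eqref{eq:hyp} gives $(p|p')_x\geq j-C_0-\delta$, that is, $d(p,p')\leq2C_0+2\delta$. So there are at most $C$ such points $p$, and each of them lies in $k+1$ pieces.
\end{proof}

\subsection{The metric}

For $x,y\in G$, set
\[
\phi_S(x,y)=\big[\rho_S(x,y)-1\big]_+,\qquad D(x,y)=\sum_{S}\phi_S(x,y),
\]
where $S$ ranges over all pieces. The sum is finite by Proposition \ref{prop:rho}(iii). The function $D$ is symmetric and $G$-invariant, and it vanishes on the diagonal. Since $t\mapsto[t-1]_+$ is $1$-Lipschitz,
\begin{equation}\label{eq:lip}
|\phi_S(x,y)-\phi_S(x',y)|\leq\rho_S(x,x').
\end{equation}

\begin{proposition}\label{prop:add}
If $x,y,z\in G$ and $(x|y)_z\leq2\delta+1$, then $D(x,y)\approx D(x,z)+D(z,y)$.
\end{proposition}

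\begin{proof}
Put $E_S=|\phi_S(x,y)-\phi_S(x,z)-\phi_S(z,y)|$. By \eqref{eq:lip},
\[
E_S\leq2\min\big(\rho_S(z,x),\rho_S(z,y)\big).
\]
Moreover $E_S=0$ if both $\rho_S(z,x)$ and $\rho_S(z,y)$ are at most $\frac12$. By Proposition \ref{prop:rho}(iii), for each $j$ at most $C$ pieces with $d(z,S)=j$ have $E_S\neq0$. It therefore suffices to prove that $E_S\leq Ce^{-\eps j}$ when $d(z,S)=j$.

Let $p=\pi_Sz$. By \eqref{eq:hyp}, one of $(x|p)_z$ and $(y|p)_z$ is at most $3\delta+1$. By \eqref{eq:sum}, one of $(z|x)_p$ and $(z|y)_p$ is then at least $j-3\delta-1$. If $j\geq C_0+3\delta+1$, we conclude by Proposition \ref{prop:rho}(ii). Otherwise $(x|y)_p\leq(x|y)_z+j\leq C$. Then $\pi_Sx$ or $\pi_Sy$ is within distance $C$ of $p$, trivially for a singleton and by Lemma \ref{lem:cusp}(c) for a coset. Proposition \ref{prop:rho}(i) gives $E_S\leq C$, which is enough because $j$ is bounded.
\end{proof}

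\begin{proposition}\label{prop:flat}
For every piece $S$, all $a,b\in S$ and all $z\in G$,
\[
D(a,b)\approx d_S(a,b)\qquad\text{and}\qquad D(z,a)\approx D(z,\pi_Sz)+d_S(\pi_Sz,a).
\]
\end{proposition}

\begin{proof}
For the first relation we may assume that $S$ is a coset. Proposition \ref{prop:rho}(i) gives $\phi_S(a,b)\approx d_S(a,b)$. Together with Lemma \ref{lem:cusp}(d), it also gives $\phi_T(a,b)\leq C$ for every piece $T\neq S$. If $\phi_T(a,b)\neq0$, then $g=\pi_Ta$ satisfies $(a|b)_g<C_0$, so $g$ is within distance $C$ of $a$ or $b$ by Lemma \ref{lem:cusp}(c). There are at most $C$ such pieces $T$, which proves the first relation. The second follows from the first, Lemma \ref{lem:cusp}(a) and Proposition \ref{prop:add}.
\end{proof}

Given $x\neq y$ in $G$, choose a geodesic $[x,y]$ of the cusped space, and let $x=g_0,g_1,\dots,g_n=y$ be its successive vertices in $G$. We call the pairs $(g_i,g_{i+1})$ its \emph{steps}. A step $(p,q)$ is either an edge of the Cayley graph, and then $D(p,q)\leq C$, or a pair of points in one coset $A$, and then $D(p,q)\approx d_A(p,q)$. By Proposition \ref{prop:add}, every step satisfies
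\begin{equation}\label{eq:step}
D(x,y)\approx D(x,p)+D(p,q)+D(q,y).
\end{equation}
Also, for $g\in[x,y]$ and any $z\in G$, inequality \eqref{eq:hyp} gives
\begin{equation}\label{eq:thin}
(x|z)_g\leq\delta\qquad\text{or}\qquad(z|y)_g\leq\delta .
\end{equation}

\begin{proposition}\label{prop:triangle}
There is $K>0$ such that $D(x,y)\leq D(x,z)+D(z,y)+K$ for all $x,y,z\in G$.
\end{proposition}

\begin{proof}
Assume $x\neq y$. The first inequality in \eqref{eq:thin} holds at $g_0$ and the second holds at $g_n$. So there is a step $(p,q)$ with $(x|z)_p\leq\delta$ and $(z|y)_q\leq\delta$. By Proposition \ref{prop:add},
\[
D(x,z)+D(z,y)\approx D(x,p)+D(p,z)+D(z,q)+D(q,y).
\]
In view of \eqref{eq:step}, it remains to see that $D(p,q)\lesssim D(p,z)+D(z,q)$. This is clear for an edge. If $p$ and $q$ lie in a coset $A$, then
\[
D(p,q)\approx\rho_A(p,q)\leq\rho_A(p,z)+\rho_A(z,q)\leq D(p,z)+D(z,q)+2.\qedhere
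\]
\end{proof}

\begin{definition}
We set $\dhat(x,y)=D(x,y)+K$ for $x\neq y$, and $\dhat(x,x)=0$.
\end{definition}

By Proposition \ref{prop:triangle}, $\dhat$ is a $G$-invariant metric on $G$. Clearly $\dhat\approx D$.

\subsection{Weak geodesicity and comparison with the word metric}

\begin{lem}\label{lem:point}
Let $x,y\in G$ and $u\in[0,D(x,y)]$. There are a piece $S$, points $p,q\in S$ on $[x,y]$, and numbers $t,t'\geq0$ with $t+t'=d_S(p,q)$, such that
\[
D(x,p)+t\approx u,\qquad t'+D(q,y)\approx D(x,y)-u .
\]
The point $m=\sigma_{pq}(t)$ satisfies $D(p,m)\lesssim t$ and $D(m,q)\lesssim t'$, as well as $D(x,m)\approx u$ and $D(m,y)\approx D(x,y)-u$.
\end{lem}

\begin{proof}
If $x=y$, take $S=\{x\}$. Otherwise choose $i$ with $D(x,g_i)\leq u\leq D(x,g_{i+1})$, and put $p=g_i$. By Proposition \ref{prop:add}, $0\leq u-D(x,p)\lesssim D(p,g_{i+1})$. If this step is an edge, take $S=\{p\}$, $q=p$ and $t=0$. If not, let $q=g_{i+1}$, let $S$ be a coset containing $p$ and $q$, and let $t=\min(u-D(x,p),d_S(p,q))$. In both cases $D(x,p)+t\approx u$ and $D(x,y)\approx D(x,p)+d_S(p,q)+D(q,y)$, which gives the displayed relations.

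By (T1) and Proposition \ref{prop:flat}, $D(p,m)\lesssim t$ and $D(m,q)\lesssim t'$. Proposition \ref{prop:triangle} then gives $D(x,m)\lesssim u$ and $D(m,y)\lesssim D(x,y)-u$. The reverse inequalities follow, since $D(x,y)\lesssim D(x,m)+D(m,y)$.
\end{proof}

\begin{proposition}\label{prop:QI}
The metric $\dhat$ is weakly geodesic, uniformly locally finite, and quasi-isometric to the word metric.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:point}, $\dhat$ is weakly geodesic, say with constant $\eta'$.

Suppose that $x\neq y$ and $D(x,y)\leq R$. Each vertex $g_i$ of $[x,y]$ has $(x|y)_{g_i}=0$, so $\phi_{\{g_i\}}(x,y)\geq1$ by Lemma \ref{lem:visual}. There are therefore at most $R$ steps. By \eqref{eq:step}, each step has $D(p,q)\lesssim R$, so $p^{-1}q$ lies in $\Sigma$ or in the ball of radius $R+C$ about $1$ in some $(P_i,d_{P_i})$. This leaves finitely many possibilities for $x^{-1}y$. Thus $\dhat$ has finite balls, and by invariance it is uniformly locally finite.

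The triangle inequality bounds $\dhat$ by a multiple of the word metric. Conversely, if $\dhat(x,y)\geq\eta'+1$, there is $z$ with $\dhat(x,z)\leq2\eta'+1$ and $\dhat(z,y)\leq\dhat(x,y)-1$. By induction, $x^{-1}y$ is a product of at most $\dhat(x,y)+1$ elements of the finite $\dhat$-ball of radius $2\eta'+1$ about $1$.
\end{proof}

\subsection{The weak-$B2'$ condition}

\begin{proposition}\label{prop:B2}
The metric $\dhat$ satisfies weak-$B2'$.
\end{proposition}

\begin{proof}
Let $L=D(x,y)$, and let $S,p,q,t,t'$ and $m=m(x,y)$ be given by Lemma \ref{lem:point} for $u=L/2$. Then $D(x,m)\approx L/2\approx D(m,y)$. Let $z\in G$ and $N\geq\max(D(x,z),D(y,z))$. As $\dhat\approx D$, it suffices to prove that:
\begin{itemize}
\item $D(z,m)\lesssim N$;
\item if $L\geq N-K$ and $N$ exceeds some constant, then $D(z,m)\lesssim(1-\theta/10)N$.
\end{itemize}

Suppose first that $(z|y)_p\leq\delta$. Since $D(p,y)\approx L-D(x,p)\approx L/2+t$, we have
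\[
D(z,m)\lesssim D(z,p)+t\approx D(z,y)-D(p,y)+t\lesssim N-L/2,
\]
and both assertions follow. The case $(x|z)_q\leq\delta$ is symmetric.

By \eqref{eq:thin}, we may now assume that $(x|z)_p\leq\delta$ and $(z|y)_q\leq\delta$. Proposition \ref{prop:add} gives
\begin{equation}\label{eq:pq}
D(z,p)\lesssim N-D(x,p)\approx N-L/2+t,\qquad D(z,q)\lesssim N-D(q,y)\approx N-L/2+t'.
\end{equation}
Put $c=\pi_Sz$, $h=D(z,c)$ and $M=\max(d_S(c,p),d_S(c,q))$. By Proposition \ref{prop:flat} and \eqref{eq:pq},
\[
h+M\lesssim N\qquad\text{and}\qquad D(z,m)\approx h+d_S(c,m).
\]
So (T2) gives the first assertion. Assume now that $L\geq N-K$. If $\min(t,t')\leq N/5$, we reach $m$ through $p$ or through $q$, and \eqref{eq:pq} yields
\[
D(z,m)\lesssim N-L/2+2\min(t,t')\lesssim\tfrac9{10}N .
\]
If $\min(t,t')>N/5$, then $M\geq(t+t')/2>N/5$. Moreover $M\leq2N$ for $N$ large, so that $\min(t,t')\geq M/10$. By (T3),
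\[
D(z,m)\lesssim h+(1-\theta)M\lesssim N-\theta N/5 .\qedhere
\]
\end{proof}

\subsection{The strong-$B1$ condition}

\begin{proposition}\label{prop:B1}
The metric $\dhat$ satisfies strong-$B1$.
\end{proposition}

\begin{proof}
On $G$, the metrics $d$ and $\dhat$ are both invariant with finite balls, so we may express the hypotheses of strong-$B1$ in terms of $d$. Fix $r,\tau>0$, suppose that $d(x_1,x_2),d(y_1,y_2)\leq r$, and put
\[
\Delta_S=\phi_S(x_1,y_1)+\phi_S(x_2,y_2)-\phi_S(x_1,y_2)-\phi_S(x_2,y_1).
\]
The constant $K$ cancels once $d(x_1,y_1)>2r$. So we must show that $\sum_S|\Delta_S|\leq\tau$ when $d(x_1,y_1)$ is large enough.

Let $j(S)=\max(d(x_1,S),d(y_1,S))$. If $\Delta_S\neq0$, then one of the four numbers $\rho_S(x_i,y_{i'})$ exceeds $1$, and $d(x_i,S)\leq j(S)+r$. By Proposition \ref{prop:rho}(iii), at most $C(j+r+1)$ pieces have $\Delta_S\neq0$ and $j(S)\leq j$.

\emph{Pieces far from $x_1$ or from $y_1$.} By \eqref{eq:lip}, $|\Delta_S|\leq2\min(\rho_S(x_1,x_2),\rho_S(y_1,y_2))$. We have $(x_1|x_2)_{\pi_Sx_1}\geq d(x_1,S)-r$, and likewise for $y_1,y_2$. So Proposition \ref{prop:rho}(ii) gives $|\Delta_S|\leq Ce^{-\eps(j(S)-r)}$ as soon as $j(S)\geq C_0+r$. We can therefore fix $J$, depending only on $r$ and $\tau$, such that
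\[
\sum_{j(S)>J}|\Delta_S|\leq C\sum_{j>J}(j+r+1)e^{-\eps(j-r)}\leq\frac\tau2 .
\]

\emph{Pieces close to both.} At most $C(J+r+1)$ nonzero terms remain. It suffices to show that they tend to $0$ uniformly as $d(x_1,y_1)\to\infty$. Once $d(x_1,y_1)>2J$, a piece with $j(S)\leq J$ is a coset $A$. Let $p=\pi_Ax_1$ and $q=\pi_Ay_1$. Since $d(p,q)\geq d(x_1,y_1)-2J$, the distance $d_A(p,q)$ tends to infinity. By Lemma \ref{lem:mask}, the masks of $x_1,x_2$ on $A$ are supported within $d$-distance $C+2(J+r)$ of $p$, and those of $y_1,y_2$ within the same distance of $q$. For $a$ in the former supports and $b$ in the latter, strong-$B1$ for $d_A$ gives
\[
d_A(a,b)=d_A(a,q)+d_A(p,b)-d_A(p,q)+o(1),
\]
uniformly, as there are finitely many parabolic subgroups. Integrating against any coupling, we get
\[
\rho_A(x_i,y_{i'})=\sum_a\mu^A_{x_i}(a)\,d_A(a,q)+\sum_b\mu^A_{y_{i'}}(b)\,d_A(p,b)-d_A(p,q)+o(1).
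\]
These four numbers tend to infinity, so $\phi_A=\rho_A-1$ on the four pairs. All terms except the $o(1)$ cancel in the alternating sum, and $\Delta_A=o(1)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{theo:tame} and \ref{theo:main}]
The $G$-invariant metric $\dhat$ is weakly geodesic, uniformly locally finite and quasi-isometric to the word metric by Proposition \ref{prop:QI}. It is strongly bolic by Propositions \ref{prop:B2} and \ref{prop:B1}. This proves Theorem \ref{theo:tame}, and Theorem \ref{theo:main} follows by Proposition \ref{prop:CAT0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BC}]
A group hyperbolic relative to subgroups with $(RD)$ has $(RD)$ \cite{DS}, and this property passes to finitely generated subgroups \cite{Jol}. Each such subgroup acts properly on $(G,\dhat)$, so Theorem \ref{theo:Lafforgue} applies to it. An arbitrary subgroup is an increasing union of finitely generated ones, and the conjecture is stable under increasing unions \cite{MV}.
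\end{proof}

\begin{remark}
For $k=0$, the space $X$ is the hyperbolic group $G$ itself and only singletons occur. We recover the theorem of Mineyev and Yu \cite{MY}, with $D(x,y)=\sum_{a\in G}[\rho_a(x,y)-1]_+$.
\end{remark}

\end{document}
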